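\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Compactness of absolutely summing operators]{A short proof of the compactness of absolutely summing operators on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Randrianantoanina's theorem that an absolutely summing operator from a $C^*$-algebra into the dual of a space not containing $\ell^1$ is compact. One $L^1$-estimate for a Pietsch measure reduces it to a classical fact about operators on $L^1(\mu)$. No von Neumann algebras are used. The same argument covers range spaces with the complete continuity property, and gives the Schatten $4$-class factorization when the range is a Hilbert space.
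\end{abstract}

\maketitle

\section{Introduction}

An absolutely summing operator on a $C(K)$-space extends to $L^1(\mu)$, where $\mu$ is a Pietsch measure. If its values lie in the dual of a space not containing $\ell^1$, its compactness follows easily. For an operator on a non commutative $C^*$-algebra $\A$, Pietsch's theorem gives an extension only to a subspace of $L^1(\mu)$, and that argument breaks down. Randrianantoanina \cite{R1} proved that the conclusion still holds, settling a problem that Pe\l czy\'nski had posed for Hilbert space ranges. He later obtained a quantitative form for Hilbert spaces \cite{R2} and an extension to all range spaces with the complete continuity property \cite{R3}.

These are the only earlier proofs known to us, and they follow one plan. The problem is moved to $\A^{**}$ and reduced to a $\sigma$-finite von Neumann algebra $\M$. The normal version of Pisier's domination theorem for $C^*$-summing operators \cite{P1,P2} then provides a functional $f$, which is perturbed to a faithful one. The operator is factored through $\M_*$, using the density of the functionals $xf+fx$. Finally the summing hypothesis is applied a second time, to the elements of $\M$ produced by the adjoint factorization.

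The proof below dispenses with these steps. We take a Pietsch measure $\mu$ on the positive part of the unit ball of $\A^*$, and we keep both $\mu$ and its barycenter $f$. Evaluation defines a contraction $V$ from a Hilbert space built on $f$ into $L^2(\mu)$. The key observation is that \emph{$VV^*$ is a contraction for the norm of $L^1(\mu)$}. This produces an operator defined on all of $L^1(\mu)$, to which the commutative argument applies. From operator algebras we need only the continuous functional calculus and elementary properties of positive functionals.

Three ingredients come from \cite{R1}: the symmetrized scalar product, the estimate of $f(|x|)$ by pairing $x$ with its sign, and the closing passage from $SS^*$ to $S$. All are proved here in the form needed. The second also underlies Sakai's linear Radon--Nikodym theorem \cite[\S1.24]{S}, and Lemma~\ref{key} can be viewed as a dual form of that theorem. Domination by $f(|x|)$ goes back to \cite{P1}. What is new, as far as we know, is the use of $VV^*$ to return to a commutative $L^1$-space.

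The theorem is proved in Section~3. In Section~4 we read off the compactness theorem of \cite{R3} and the factorization of \cite{R2} from the same proof. Our reference for summing operators is \cite{DJT}.

\section{Preliminary Facts and Notation}

The algebra $\A$ need not be unital or separable. Its Hermitian part $\A_h$ is a real Banach space, with closed unit ball $B$. All spaces $L^p(\mu)$ are real unless stated otherwise. We regard a complex Banach space as a real one when convenient. The map $\varphi\mapsto\re\varphi$ identifies its complex and real duals isometrically, so the weak topology does not change. Real Hilbert spaces are identified with their duals.

\begin{defn}
An operator $T:X\to F$ is \emph{$p$-summing} if, for some $C$ and all finite families $(x_k)$ in $X$,
\[
\sum_k\|Tx_k\|^p\le C^p\sup_{\varphi\in X^*,\ \|\varphi\|\le1}\ \sum_k|\varphi(x_k)|^p .
\]
\emph{Absolutely summing} means $1$-summing.
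\end{defn}

We use Pietsch's theorem in the following form \cite[Theorem 2.12]{DJT}.

\begin{prop}\label{pietsch}
Let $T:X\to F$ be $1$-summing. Let $K$ be a weak* compact subset of $X^*$ with $\|x\|=\sup_{\psi\in K}|\psi(x)|$ for all $x\in X$. Then there are a constant $C$ and a Radon probability measure $\mu$ on $K$ such that
\[
\|Tx\|\le C\int_K|\psi(x)|\,d\mu(\psi)\qquad(x\in X).
\]
\end{prop}

The next lemma is the classical fact behind the commutative case. We recall its proof.

\begin{lem}\label{classical}
Let $E$ be a Banach space not containing $\ell^1$ and let $\mu$ be a probability measure. If $W:L^2(\mu)\to E^*$ is real linear and $\|Wg\|\le\|g\|_1$ for all $g\in L^2(\mu)$, then $W$ is compact.
\end{lem}

\begin{proof}
The formula $\int g\,Qe\,d\mu=\re\,(Wg)(e)$ defines a real linear contraction $Q:E\to L^\infty(\mu)$. By Rosenthal's theorem (\cite{Ro}, and \cite{Do} for complex scalars), every bounded sequence in $E$ has a weakly Cauchy subsequence. The inclusion $j:L^\infty(\mu)\to L^2(\mu)$ is $2$-summing, so it maps weakly Cauchy sequences to norm convergent ones \cite[2.9 and 2.17]{DJT}. Hence $jQ$ is compact, and so is $W=(jQ)^*$.
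\end{proof}

From now on $K$ is the weak* compact set of positive functionals on $\A$ of norm at most one. For $x\in\A_h$ and $\psi\in K$, put $\hat x(\psi)=\psi(x)$. Recall that
\begin{equation}\label{basic}
\sup_K|\hat x|=\|x\|,\qquad |\psi(x)|\le\psi(|x|),\qquad \psi(x)^2\le\psi(x^2).
\end{equation}

Given a Radon probability measure $\mu$ on $K$, define $f\in K$ by $f(x)=\int\psi(x)\,d\mu(\psi)$. Let $H$ be the real Hilbert space obtained from the positive semidefinite form $\frac12f(xy+yx)$ on $\A_h$ by dividing out the null vectors and completing. The canonical map $J:\A_h\to H$ is a contraction with dense range, and
\[
\langle Jx,Jy\rangle=\tfrac12f(xy+yx).
\]
By \eqref{basic}, $\|\hat x\|_2^2\le f(x^2)=\|Jx\|^2$. So there is a contraction
\[
V:H\to L^2(\mu),\qquad VJx=\hat x .
\]

\begin{lem}\label{key}
For every $g\in L^2(\mu)$, we have $\|VV^*g\|_1\le\|g\|_1$.
\end{lem}

\begin{proof}
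Let $x\in\A_h$ and $\varepsilon>0$. Applying the function $t\mapsto t/(|t|+\varepsilon)$, which vanishes at $0$, to $x$ gives an element $s\in B$ with $sx=xs$ and $\|\,|x|-xs\,\|\le\varepsilon$. By \eqref{basic},
\[
\|\hat x\|_1\le f(|x|)\le f(xs)+\varepsilon=\langle Jx,Js\rangle+\varepsilon .
\]
Thus the inequality
\[
\|V\xi\|_1\le\sup_{s\in B}\,\langle\xi,Js\rangle
\]
holds for $\xi\in J(\A_h)$. Both sides are $1$-Lipschitz in $\xi$, so it holds for all $\xi\in H$. For $\xi=V^*g$ it reads
\[
\|VV^*g\|_1\le\sup_{s\in B}\,\langle g,VJs\rangle=\sup_{s\in B}\int g\,\hat s\,d\mu\le\|g\|_1 .\qedhere
\]
\end{proof}

\section{Main Theorem}

\begin{thm}[Randrianantoanina \cite{R1}]\label{main}
If $\A$ is a $C^*$-algebra and the Banach space $E$ contains no copy of $\ell^1$, then every $1$-summing operator $T:\A\to F=E^*$ is compact.
\end{thm}

\begin{proof}
The restriction of $T$ to $\A_h$ is $1$-summing over the reals, because $|\varphi(x)|\le|\re\varphi(x)|+|\im\varphi(x)|$ for $\varphi\in\A^*$. After rescaling $T$, Proposition~\ref{pietsch} gives a Radon probability measure $\mu$ on $K$ with
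\begin{equation}\label{dom}
\|Tx\|\le\|\hat x\|_1\le\|\hat x\|_2\qquad(x\in\A_h).
\end{equation}
Hence $\hat x\mapsto Tx$ is a well defined contraction on a subspace of $L^2(\mu)$. Extend it by continuity, and by zero on the orthogonal complement, to a real linear contraction $R:L^2(\mu)\to F$. With $H$, $J$ and $V$ as in Section~2, set
\[
S=RV:H\to F,\qquad W=SV^*:L^2(\mu)\to F .
\]
Then $T=SJ$ on $\A_h$. By \eqref{dom} and density, $\|S\xi\|\le\|V\xi\|_1$ for all $\xi\in H$. Lemma~\ref{key} now gives
\begin{equation}\label{W}
\|Wg\|\le\|VV^*g\|_1\le\|g\|_1\qquad(g\in L^2(\mu)).
\end{equation}

By Lemma~\ref{classical}, $W$ is compact. Therefore so is $SS^*=WR^*:F^*\to F$. For $y\in F^*$ we have
\[
\|S^*y\|^2=\re\, y(SS^*y)\le\|y\|\,\|SS^*y\| .
\]
Applied to differences, this shows that $(S^*y_n)$ is Cauchy whenever $(y_n)$ is bounded and $(SS^*y_n)$ converges. So $S^*$ is compact, and hence so is $S$. Thus $T(B)=SJ(B)$ is relatively compact. Since the unit ball of $\A$ lies in $B+iB$, the operator $T$ is compact.
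\end{proof}

\begin{rem}
If $\A$ is commutative and $\mu$ is carried by the characters, then $VV^*$ is the identity and $W$ is the usual Pietsch extension of $T$. In general that extension is defined only on the closure of $\{\hat x:x\in\A_h\}$ in $L^1(\mu)$. Lemma~\ref{key} shows that $VV^*$ extends to a map of $L^1(\mu)$ into this closure, and this map takes the place of a projection.
\end{rem}

\section{Applications to other range spaces}

The hypothesis on $F$ was used only to deduce from \eqref{W} that $W$ is compact. The rest of the proof is valid for every Banach space $F$, and we keep its notation.

\begin{defn}
A Banach space $F$ has the \emph{complete continuity property} if, for every probability measure $\mu$, every operator from $L^1(\mu)$ (over the scalar field of $F$) into $F$ maps weakly convergent sequences to norm convergent ones.
\end{defn}

This is also known as the compact range property; see \cite{R3}.

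\begin{cor}[\cite{R3}]
If $F$ has the complete continuity property, then every $1$-summing operator $T:\A\to F$ is compact.
\end{cor}

\begin{proof}
By \eqref{W}, $W$ extends boundedly to $L^1(\mu)$, and then complex linearly to the complex $L^1$-space. A bounded sequence in $L^2(\mu)$ has a subsequence that converges weakly in $L^2(\mu)$, hence weakly in $L^1(\mu)$. So $W$ is compact, and the proof of Theorem~\ref{main} applies.
\end{proof}

For Hilbert space ranges we recover the factorization of \cite{R2}, without the ultraproducts used there. We do not track the constant.

\begin{cor}[\cite{R2}]
Every $1$-summing operator $T$ from $\A$ into a Hilbert space $F$ factors through a Hilbert space operator in the Schatten class $\mathcal S_4$.
\end{cor}

\begin{proof}
Regard $F$ as a real Hilbert space. By \eqref{W}, $W^*$ factors through the inclusion $L^\infty(\mu)\to L^2(\mu)$. It is therefore $2$-summing, which between Hilbert spaces means Hilbert--Schmidt \cite[Theorem 4.10]{DJT}. Hence $SS^*=WR^*$ is Hilbert--Schmidt, that is, $S\in\mathcal S_4$.

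Now $T$ is the composition of the bounded complex linear maps
\[
a+ib\mapsto Ja+iJb\quad(a,b\in\A_h),\qquad \xi+i\eta\mapsto S\xi+iS\eta\quad(\xi,\eta\in H),
\]
through the complexification of $H$. Over the reals, the second map is a sum of two operators in $\mathcal S_4$. Restricting scalars only doubles the multiplicity of each singular value, so this map is also in $\mathcal S_4$ as a complex operator.
\end{proof}

\end{document}
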